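\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\domeg}{\partial\Omega}
\newcommand{\omegb}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Regularity for nonlocal oblique derivative problems]
{Optimal boundary regularity for fully nonlinear nonlocal equations with
Neumann and oblique derivative conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove regularity up to the boundary for uniformly elliptic nonlocal
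Bellman--Isaacs equations of order $2s\in(0,2)$, with a Neumann or oblique
derivative condition imposed in the complement of the domain in the sense of
Barles, Georgelin and Jakobsen. We treat two situations: (i) Lipschitz domains,
where solutions are $C^{1,\alpha}$ and satisfy the boundary condition
pointwise, and (ii) stable kernels in convex or $C^{1,1}$ domains, where
solutions are as regular at the boundary as in the interior, up to the optimal
exponent $1+s$. In the second situation the Evans--Krylov theorem holds up to
the boundary, and solutions of linear equations are $C^{1+s}$. Penalization of
the domain then yields existence and uniqueness of classical solutions.
\end{abstract}

\maketitle

\section{Introduction}

Barles, Georgelin and Jakobsen \cite{BGJ} formulated Neumann and oblique
derivative problems for nonlocal elliptic equations by prescribing the
derivative in the whole complement of the domain. They proved that these
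problems have a unique continuous viscosity solution. We determine the
regularity of the solutions up to the boundary when the equation is uniformly
elliptic.

The problem we study is
\begin{align}
F[u]&=0\quad\text{in }\Omega,\label{E}\\
\gamma\cdot Du&=g\quad\text{in }\Omega^c,\label{BC}
\end{align}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded domain and $F$ is the Isaacs
operator
\[
F[u](x)=\lambda_0u(x)+\sup_a\inf_b\big\{-\I_{ab}[u](x)-f_{ab}(x)\big\}.
\]
Here $\lambda_0\ge0$, the indices range over arbitrary sets, and
$\I_{ab}=\I_{K_{ab}}$ with
\[
\I_K[u](x)=\int_{\R^N}\Delta_zu(x)\,K(z)\,dz,\qquad
\Delta_zu(x)=u(x+z)+u(x-z)-2u(x).
\]
We speak of a \emph{Bellman} equation when there is no index $b$, and of a
\emph{linear} one when there is no index at all. The model case is
$\lambda_0u+(-\Delta)^su=f$. The problem describes the control of a jump
process which is reflected as in Lions and Sznitman \cite{LS}: after a jump out
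of $\Omega$, it is carried back along the field $-\gamma$.

We fix $s\in(0,1)$ and make the following assumptions on the equation.
\begin{itemize}
\item[(A1)] Each kernel $K=K_{ab}$ is even and $C^1$ away from $0$, and
\[
\lambda|z|^{-N-2s}\le K(z)\le\Lambda|z|^{-N-2s},\qquad
|DK(z)|\le\Lambda|z|^{-N-2s-1},
\]
for fixed constants $0<\lambda\le\Lambda$.
\item[(A2)] The $f_{ab}$ are bounded and Lipschitz continuous, uniformly in
$a,b$.
\end{itemize}
For the exterior condition we assume
\begin{itemize}
\item[(BC1)] $\gamma$ and $g$ are bounded and Lipschitz continuous in $\R^N$.
There are $r_0>0$ and $L\ge1$ such that $|\gamma|=1$ within distance $r_0$ of
$\domeg$ and, for every $x_0\in\domeg$, in orthonormal coordinates $(x',x_N)$
centered at $x_0$ with $\gamma(x_0)=-e_N$,
\[
\Omega\cap B_{r_0}=\{x_N>\psi(x')\}\cap B_{r_0}
\]
for some $L$-Lipschitz function $\psi$.
\end{itemize}
The condition $|\gamma|=1$ is only a normalization of \eqref{BC}. The rest of
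(BC1) says that $\Omega$ is Lipschitz and $\gamma$ is oblique. In a $C^1$
domain it holds as soon as $\gamma$ points strictly outwards on $\domeg$.

We write $d=\dist(\cdot,\domeg)$. Our results are the following. The first
three are local, and come with estimates.
\begin{enumerate}
\item[(i)] For every $s\in(0,1)$, solutions belong to $C^{1,\alpha}(\omegb)$
and satisfy $\gamma\cdot Du=g$ at every point of $\domeg$
(Theorem~\ref{reg1}). No convexity of $F$ is needed.
\item[(ii)] Suppose that the kernels are stable, that is homogeneous, and that
$\Omega$ has uniform exterior balls, as convex and $C^{1,1}$ domains do. Then
\[
|\gamma\cdot Du-g|\le Cd^s\quad\text{in }\Omega,
\]
and solutions are as regular at the boundary as in the interior, up to the
exponent $1+s$ (Theorem~\ref{reg2}). Thus $u\in C^{2s+\alpha}(\omegb)$ for
Bellman equations, and $u\in C^{1+s}(\omegb)$ for linear ones. The exponent
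$1+s$ is optimal.
\item[(iii)] For stable kernels in $C^{1,1}$ domains,
$(\gamma\cdot Du-g)/d^s\in C^\alpha(\omegb)$ (Theorem~\ref{reg3}). This holds
for Isaacs equations as well.
\item[(iv)] When $\lambda_0>0$ the problem is well posed in Lipschitz domains.
It has a classical solution if $s\le\frac12$, and for every $s$ in the Bellman
case of (ii) (Theorem~\ref{exist}).
\end{enumerate}

For second order equations, the regularity theory of oblique derivative
problems is developed in \cite{LT,BD,MS,LZ}, and in \cite{Li} for Lipschitz
domains. For nonlocal equations the interior theory is due to Caffarelli and
Silvestre \cite{CS1,CS2} and Serra \cite{Se}, and the Dirichlet problem was
treated by Ros-Oton and Serra \cite{RS1}. Results (ii) and (iii) are the
Neumann counterpart of \cite{RS1}. Condition \eqref{BC} was studied in
\cite{BCGJ,BGJ}, and by probabilistic methods in \cite{RoS}. We know of no
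earlier result on differentiability up to the boundary for this problem in
dimension $N\ge2$, even for the fractional Laplacian in a ball.

The regularity results we know for nonlocal Neumann problems concern linear
equations and other models: the regional fractional Laplacian \cite{FR}, a
local condition on $u/d^{s-1}$ \cite{RW}, and the nonlocal normal derivative of
\cite{DRV}, for which see \cite{AFR,DRVW}. For this last model, Dipierro,
Ros-Oton, Valdinoci and Weidner \cite{DRVW} single out three questions. Are
solutions classical up to the boundary? Are they $C^1$, with vanishing normal
derivative? What is their optimal regularity? They show that the answer to the
first one is negative for $s$ close to $1$. We answer the same questions for
\eqref{BC}, and here solutions are classical for every $s$, even for Bellman
equations.

As in the local theory, the guiding idea is that the derivative in the
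direction $\gamma$ solves a Dirichlet problem. Two difficulties prevent a
direct use of it. First, the boundary condition holds only in the relaxed
viscosity sense, so we cannot differentiate. Second, a nonlocal equation is not
preserved by the flow of $\gamma$ or by flattening the boundary. We never
change variables. Instead we compare the values of $u$ at two points lying
almost on the same line parallel to $\gamma(x_0)$. The test-function forces
both points into $\omegb$ and makes the equation hold at both
(Lemma~\ref{slide}). It follows that $u$ is nearly constant along these lines,
and this allows us to carry interior estimates to the boundary
(Lemma~\ref{transfer}). Each use of the two lemmas improves the H\"older
exponent by a fixed amount, until it exceeds $1$.

Our kernels do not depend on $x$, and our constants are not claimed to be
uniform as $s\to1$. We leave open whether Bellman equations with
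non-homogeneous kernels have classical solutions up to the boundary when
$s>\frac12$.

Section~\ref{prelim} contains the definitions, the interior estimates and the
lemma which carries them to the boundary. Lipschitz domains are treated in
Section~\ref{lip} and stable operators in Section~\ref{stable}.
Section~\ref{pen} deals with existence and uniqueness.

\section{Preliminary Results}\label{prelim}

From now on (A1), (A2) and (BC1) hold. The constants $C,c>0$ depend only on
$N,s,\lambda,\Lambda,L$ and on the exponents under consideration. Smallness
conditions on radii may also depend on $\Omega$, $\gamma$ and $\lambda_0$. We
write $[\,\cdot\,]$ for the Lipschitz seminorm, $[f]=\sup_{a,b}[f_{ab}]$, and
$\eta=1/(20L)$. The extremal operators $M^+$ and $M^-$ are the supremum and
the infimum of $\I_K$ over all kernels satisfying (A1).

Solutions are continuous functions on $\R^N$ which, after subtraction of an
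affine function, are integrable against $(1+|x|)^{-N-2s}$. A $C^2$ function
$\phi$ \emph{touches} $u$ from above (below) at $x$ if $u-\phi$ has a local
maximum (minimum) there. In that case $\I_K[u](x)$ is defined, possibly as
$-\infty$ ($+\infty$), and it is finite either for all $K$ or for none.

\begin{definition}\label{def}
The function $u$ is a \emph{viscosity subsolution} of \eqref{E}--\eqref{BC} in
an open set $O$ if, whenever $\phi$ touches $u$ from above at $x\in O$,
\[
\begin{cases}
F[u](x)\le0&\text{if }x\in\Omega,\\
\min\big(F[u](x),\,\gamma(x)\cdot D\phi(x)-g(x)\big)\le0&\text{if }x\in\domeg,\\
\gamma(x)\cdot D\phi(x)\le g(x)&\text{if }x\notin\omegb.
\end{cases}
\]
\emph{Supersolutions} are defined by touching from below, reversing the
inequalities and replacing $\min$ by $\max$. A \emph{solution} is both.
\end{definition}

This is the definition of \cite{BGJ}, written with the pointwise value of the
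operator as in \cite[Lemma 3.3]{CS1}. When the integrals are finite, we have
\begin{equation}\label{ell}
F[u](x)-F[u](y)\ge\lambda_0(u(x)-u(y))
-\sup_{a,b}\big(\I_{ab}[u](x)-\I_{ab}[u](y)\big)-[f]\,|x-y|.
\end{equation}

Let $X_y$ be the solution of $\dot X=-\gamma(X)$, $X(0)=y$, and let $T_y$ be
the first time at which it meets $\omegb$. The next result is
\cite[Lemma 2.1]{BGJ}, whose proof is local and does not use the regularity of
$\domeg$.

\begin{lemma}\label{flow}
Let $u$ be a locally bounded usc subsolution of \eqref{BC} in
$O\setminus\omegb$. If $y\notin\omegb$, $T_y<\infty$ and
$X_y([0,T_y])\subset O$, then
\[
u(y)\le u(X_y(T_y))+\int_0^{T_y}g(X_y(t))\,dt.
\]
The opposite inequality holds for lsc supersolutions.
\end{lemma}

We measure a solution in $B_r(x_0)$ by
\begin{align*}
\|u\|_{x_0,r}&=\sup_{B_r(x_0)}|u|
+r^{1+2s}\int_{|y-x_0|>r}\frac{|u(y)|}{|y-x_0|^{N+2s+1}}\,dy,\\
\cN&=\|u\|_{x_0,r}+r^{1+2s}[f]+r\sup|g|+r^2[g],
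\end{align*}
the norms of the data being taken in $B_r(x_0)$. We write
$\|u\|_r=\|u\|_{0,r}$. It is important that $\cN$ does not contain
$\sup|f_{ab}|$. Three operations preserve the form of the problem.

\smallskip
\emph{Scaling.} The function $u(x_0+r\,\cdot)$ solves a problem in
$(\Omega-x_0)/r$, with kernels satisfying (A1), with the field
$\gamma(x_0+r\,\cdot)$, and with data $r^{2s}\lambda_0$,
$r^{2s}f_{ab}(x_0+r\,\cdot)$ and $rg(x_0+r\,\cdot)$. If $x_0\in\domeg$,
$r\le r_0/2$ and we use the coordinates of (BC1), we call the rescaled problem
\emph{normalized}. Then $\gamma(0)=-e_N$, $\psi(0)=0$, and
$[\gamma]+\lambda_0$ is as small as we wish when $r$ is small. We always take
it below $1/(2+2L)$.

\emph{Subtraction of an affine function $\ell$.} The function $u-\ell$ is a
solution with data $f_{ab}-\lambda_0\ell$ and $g-\gamma\cdot D\ell$.

\emph{Cut-off.} Let $\chi\in C_c^\infty$, $0\le\chi\le1$, with $\chi=1$ in
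$B_{2\rho}$. Then $\chi u$ is a solution in $B_\rho$ with data
$f_{ab}+\I_{ab}[(1-\chi)u]$. Truncating the kernel smoothly at infinity and
differentiating it, we find that in $B_\rho$
\[
\big[\,\I_{ab}[(1-\chi)u]\,\big]\le C\int_{|y|>2\rho}|u(y)|\,|y|^{-N-2s-1}dy.
\]
So, after shrinking the ball by a fixed factor, we may assume that any bound
which we have near its center holds in all of $\R^N$.

\begin{lemma}\label{F0}
Let $|u|\le1$ in $\R^N$, $\lambda_0\le1$ and $[f]\le1$ in $B_1$. If $u$ solves
\eqref{E} in a ball of radius $\rho$ contained in $\Omega\cap B_1$, then
$|F[0]|\le C(\rho)$ in $B_1$. Consequently, at points of $B_1$,
$F[u]\le0$ implies $M^+u\ge-C(\rho)$ and $F[u]\ge0$ implies $M^-u\le C(\rho)$.
\end{lemma}

\begin{proof}
If $y$ is the center of the ball, $3\rho^{-2}|x-y|^2$ touches $u$ from above at
a point of it. There $M^+u\le C(\rho)$, hence $F[0]\le C(\rho)$. Touching from
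below gives a point where $F[0]\ge-C(\rho)$, and $F[0]$ is $1$-Lipschitz.
\end{proof}

The interior estimates are known. We need them in a form which involves only
$[f]$.

\begin{proposition}\label{interior}
There is $\nu\in(1,\min(2,1+2s))$ such that every solution of \eqref{E} in
$B_r(y)\subset\Omega$, with $\lambda_0r^{2s}\le1$, satisfies
\begin{equation}\label{int}
r\|Du\|_{L^\infty(B_{r/2}(y))}+r^\nu[Du]_{C^{\nu-1}(B_{r/2}(y))}
\le C\big(\|u\|_{y,r}+r^{1+2s}[f]\big).
\end{equation}
For Bellman equations one can take $\nu>2s$. For linear equations with a
homogeneous kernel one can take $\nu>1+s$.
\end{proposition}

\begin{proof}
By scaling, cut-off and covering, we may assume $r=1$, $|u|\le1$, $[f]\le1$,
and it is enough to get the estimate in some smaller ball. Lemma~\ref{F0} and
the H\"older estimate \cite[Theorem 12.1]{CS1} show that $u$ is H\"older
continuous. Suppose that $u$ is $C^\theta$, $\theta\le1$, and cut it off so
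that this is true in $\R^N$. By \eqref{ell} and the usual doubling of variables
(cf.\ \cite[Theorem 5.9]{CS1}), $v=u(\cdot+h)-u$ satisfies
\begin{equation}\label{diff}
M^+v\ge\lambda_0v-[f]|h|,\qquad M^-v\le\lambda_0v+[f]|h|
\end{equation}
in the viscosity sense. Hence $v/|h|^\theta$ obeys a uniform H\"older estimate,
and by \cite[Lemma 5.6]{CC} the exponent $\theta$ improves by a fixed amount.
After finitely many steps we get \eqref{int}. This is the proof of
\cite[Theorem 13.1]{CS1}.

For the last two assertions we may therefore assume that $u$ has Lipschitz norm
at most $1$ in $\R^N$, and absorb $\lambda_0u$ in $f$. They rest on the
estimate
\begin{equation}\label{serra}
\|u\|_{C^{2s+\alpha}(B_{1/2})}\le
C\big(\|u\|_{C^\alpha(\R^N)}+\sup_a\|f_a\|_{C^\alpha(B_1)}\big),
\qquad 2s+\alpha\notin\mathbb N.
\end{equation}
It holds for viscosity solutions of Bellman equations when $\alpha$ is small
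\cite[Theorems 1.1 and 1.3]{Se}, and for linear stable equations for all
$\alpha\in(0,1)$ \cite[Theorem 1.1]{RS2}. In the linear case Lemma~\ref{F0}
bounds $f$, and we are done.

In the Bellman case we may assume $s>\frac12$ and $\nu=2s+\alpha<2$. We must
remove $\sup|f_a|$ from \eqref{serra}. In $B_{1/2}$, for any $\rho\le\frac12$,
\[
|\I_a[u]|\le S:=C\big(\rho^\alpha[u]_{C^\nu(B_1)}+\rho^{-2s}\big).
\]
The equation gives $f_a\ge-S$ in $B_{1/2}$, and the indices with $f_a(0)>S+2$
can be deleted without changing the equation there. Then \eqref{serra} gives
$[u]_{C^\nu(B_{1/4})}\le C(S+1)$. Choosing $\rho$ small and scaling, we get for
every $\eps>0$ and every ball $B_t(x)\Subset B_1$
\[
t^\nu[u]_{C^\nu(B_{t/4}(x))}\le\eps\,t^\nu[u]_{C^\nu(B_t(x))}+C_\eps.
\]
These seminorms are finite by \eqref{serra}, so the standard absorption lemma
\cite{Sim} concludes the proof.
\end{proof}

In the sequel $\nu$ is any exponent in $(1,\min(2,1+2s))$ for which \eqref{int}
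holds for all equations with the given kernels and their rescalings. The next
lemma carries this estimate to the boundary.

\begin{lemma}\label{transfer}
Let $\mu\in(0,\nu)$, $\mu\ne1$, and $\tau\in[0,1)$. In a normalized problem,
let $u$ solve \eqref{E} in $\Omega\cap B_1$ with $\|u\|_1+[f]\le1$. Assume that
\begin{equation}\label{vert}
|u(x)-u(y)|\le\rho^\mu\quad\text{whenever }x,y\in B_\rho,\ x'=y',\
\tau\le\rho\le1.
\end{equation}
Then there is an affine function $\ell$ of $x'$, constant if $\mu<1$, such that
$|\ell(0)|+|D\ell|\le C$ and
\[
|u(x)-\ell(x)|\le C(|x|+\tau)^\mu\quad\text{in }B_1.
\]
\end{lemma}

\begin{proof}
Put $\bar\nu=\nu$ if $\mu>1$ and $\bar\nu=1$ if $\mu<1$. Let $t\in(0,\eta)$ be
chosen below. Starting from $\ell_0=0$, we construct functions $\ell_k$ of the
required form and estimate
\[
e_k=\|u-\ell_k\|_{t^k}+t^{k(1+2s)}(1+|D\ell_k|).
\]
Let $\rho=t^k\ge\tau$ and $y=\frac\rho2e_N$, so that
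$B_{2\eta\rho}(y)\subset\Omega\cap B_\rho$. Apply \eqref{int} to $u-\ell_k$ in
this ball. If $P$ is its Taylor polynomial at $y$, of degree one if $\mu>1$ and
zero otherwise, then $|P(y)|+\rho|DP|\le Ce_k$ and
\[
|u-\ell_k-P|\le Ce_k\,(|x-y|/\rho)^{\bar\nu}\quad\text{in }B_{\eta\rho}(y).
\]
Set $\ell_{k+1}(x)=\ell_k(x)+P(x',\rho/2)$. For $x\in B_{\eta\rho}$ we compare
$u(x)$ with $u(x',\rho/2)$ by \eqref{vert}, and obtain
\[
|u(x)-\ell_{k+1}(x)|\le\rho^\mu+Ce_k(|x|/\rho)^{\bar\nu}.
\]
Since $\bar\nu<1+2s$, the ball $B_{\eta\rho}$ contributes at most
$C\rho^\mu+Ct^{\bar\nu}e_k$ to $\|u-\ell_{k+1}\|_{t\rho}$. Its complement
contributes at most $Ct^{1+2s}e_k$, and so does the last term of $e_{k+1}$.
Hence
\[
e_{k+1}\le C_1t^{\bar\nu}e_k+C_1t^{k\mu}.
\]
Fix $t$ with $C_1t^{\bar\nu}\le t^\mu/2$. Then $e_k\le Ct^{k\mu}$ and
$|\ell_{k+1}-\ell_k|\le Ct^{k\mu}(1+t^{-k}|x|)$, the term in $|x|$ being absent
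if $\mu<1$. Let $m$ be the first index with $t^m<\tau$ and $\ell=\ell_m$; if
$\tau=0$, take $\ell=\lim\ell_k$. Summing over $k\ge j$ gives
$|u-\ell|\le Ct^{j\mu}$ in $B_{t^j}$ for all $j\le m$, which is the claim.
\end{proof}

We end this section by reducing regularity to an estimate at boundary points.
For $\mu\in(0,\nu)$, $\mu\ne1$, consider the following property.
\begin{itemize}
\item[$(P_\mu)$] There are $C$ and $r_\mu>0$ such that, for all
$x_0\in\domeg$, all $r\le r_\mu$, all data $f_{ab},g$ and every solution $u$ in
$B_r(x_0)$, there is an affine function $\ell$ with
\[
|u(x)-\ell(x)|\le C\cN\,(|x-x_0|/r)^\mu\quad\text{in }B_r(x_0).
\]
Moreover $\ell$ is constant if $\mu<1$, and $\gamma(x_0)\cdot D\ell=g(x_0)$ if
$\mu>1$.
\end{itemize}

\begin{lemma}\label{glue}
Assume $(P_\mu)$, and let $u$ be a solution in $B_r(x_0)$, with $x_0\in\domeg$
and $r$ small.

\noindent(a) If $\mu<1$, then $r^\mu[u]_{C^\mu(B_{\eta r}(x_0))}\le C\cN$.

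\noindent(b) If $\mu>1$, then $u$ is Lipschitz continuous in $B_{\eta r}(x_0)$
with constant $C\cN/r$. At every $x\in\omegb\cap B_{\eta r}(x_0)$ it is
differentiable, and
\begin{equation}\label{main}
|u(y)-u(x)-Du(x)\cdot(y-x)|\le C\cN\,(|y-x|/r)^\mu
\quad\text{for all }y\in B_r(x_0).
\end{equation}
In particular $u\in C^{1,\mu-1}(\omegb\cap B_{\eta r}(x_0))$, and
$\gamma\cdot Du=g$ on $\domeg\cap B_{\eta r}(x_0)$.

\noindent(c) If $\mu>\max(1,2s)$, the integrals $\I_{ab}[u]$ converge
absolutely and $F[u]=0$ at every point of $\omegb\cap B_{\eta r}(x_0)$.
\end{lemma}

\begin{proof}
Normalize, and assume $\cN=1$. At each $x_1\in\domeg\cap B_{1/2}$, property
$(P_\mu)$ gives $\ell_1$ with $|D\ell_1|\le C$ and
$|u-\ell_1|\le C|\cdot-x_1|^\mu$ in $B_1$. Let $x\in\Omega\cap B_{1/4}$, let
$d=d(x)$, and let $x_1$ be a nearest boundary point. Since $\mu<1+2s$, we have
$\|u-\ell_1\|_{x,d}\le Cd^\mu$. We apply \eqref{int} to $u-\ell_1$ in $B_d(x)$.
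This gives $|Du(x)-D\ell_1|\le Cd^{\mu-1}$ and, for $|y-x|\le d/2$, the
estimate \eqref{main} if $\mu>1$, or $|u(y)-u(x)|\le C|y-x|^\mu$ if $\mu<1$.
For $|y-x|\ge d/2$ the same estimates follow from the expansion at $x_1$. Thus
they hold for all $x\in\omegb\cap B_{1/4}$ and $y\in B_1$.

It remains to compare two points of $B_\eta\setminus\Omega$. Along a trajectory
$X_y$, the quantity $x_N-\psi(x')$ increases at rate at least $\frac12$. So
$X_y$ reaches $\domeg$ without leaving $B_{1/4}$, and by Gronwall's lemma $T_y$
and $X_y(T_y)$ are Lipschitz functions of $y$. Lemma~\ref{flow} now gives (a)
and the Lipschitz bound in (b). The H\"older bound on $Du$ follows by comparing
\eqref{main} at two points.

In case (c), $|\Delta_zu(x)|\le C|z|^\mu$ for small $z$, so the functions
$\I_{ab}[u]$ are equicontinuous on $\omegb\cap B_\eta$ and $F[u]$ is continuous
there. The points at which $u$ can be touched from above are dense, and so are
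those at which it can be touched from below. Hence $F[u]=0$.
\end{proof}

\section{General kernels in Lipschitz domains}\label{lip}

Our first main result requires neither convexity of the equation nor smoothness
of the domain.

\begin{theorem}[Regularity I]\label{reg1}
Assume (A1), (A2) and (BC1). There are $\mu>1$ and $C$, depending only on
$N,s,\lambda,\Lambda,L$, and $r_1>0$, with the following property. If
$x_0\in\domeg$, $r\le r_1$ and $u$ is a solution of \eqref{E}--\eqref{BC} in
$B_r(x_0)$, then
\[
r\|Du\|_{L^\infty(B_{\eta r}(x_0))}
+r^\mu[Du]_{C^{\mu-1}(\omegb\cap B_{\eta r}(x_0))}\le C\cN,
\]
estimate \eqref{main} holds, and $\gamma\cdot Du=g$ on
$\domeg\cap B_{\eta r}(x_0)$. If $s\le\frac12$, then $F[u]=0$ pointwise on
$\omegb\cap B_{\eta r}(x_0)$.
\end{theorem}

By Lemma~\ref{glue}, we have to prove $(P_\mu)$ for some $\mu>1$. We first
obtain it for a small exponent, and then raise the exponent.

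\subsection{A H\"older estimate}

We follow the method of Silvestre \cite{Si}, with a paraboloid chosen so as to
violate the exterior condition. The lemma is stated in a form which also covers
the penalized equations of Section~\ref{pen}.

\begin{lemma}\label{holder}
There is $\alpha_0\in(0,1)$ such that the following holds in a normalized
problem with $[\gamma]$ small. Let $u$ be continuous with $|u|\le1$ in $\R^N$.
Assume that, whenever $\phi$ touches $v=u$ or $v=-u$ from above at $x\in B_1$,
\[
M^+v(x)\ge-1,\qquad\text{or}\qquad
x\notin\Omega\ \text{ and }\ \gamma(x)\cdot D\phi(x)\le1.
\]
Then $|u(x)-u(0)|\le C|x|^{\alpha_0}$.
\end{lemma}

\begin{proof}
Let $q(x)=8L^2|x'|^2+(x_N-\frac14)^2$. The set $\{q\le\frac18\}$ lies in
$B_{3/4}$. At its points outside $\Omega$ we have $x_N\le L|x'|\le\frac18$, so
$\partial_Nq\le-\frac14$ and, since $[\gamma]$ is small,
$\gamma\cdot Dq\ge\frac18$. Fix $\rho\in(0,1)$ such that $q\le\frac3{32}$ in
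$B_\rho$. Let $\eps$ and $\alpha<\min(1,2s)$ be small. Multiplying $u$ by a
constant, we may replace $1$ by $\eps/10$ in both inequalities of the
hypothesis.

We construct nested intervals $J_k$ of length $2\rho^{k\alpha}$ with
$u(B_{\rho^k})\subset J_k$. For $k\le0$ we take them centered at $0$. Given
$J_k$, with center $m_k$, the function
$v=\rho^{-k\alpha}(u(\rho^k\cdot)-m_k)$ satisfies the same hypothesis, and
\[
|v|\le1\ \text{ in }B_1,\qquad
|v(y)|\le2(|y|/\rho)^\alpha-1\ \text{ for }|y|\ge1.
\]
Changing sign if necessary, we may assume that $v\le0$ on half of $B_1$ in
measure. We claim that $v\le1-\eps/32$ in $B_\rho$. This yields $J_{k+1}$ if
$\alpha$ is so small that $2\rho^\alpha\ge2-\eps/32$.

If the claim fails, the maximum of $v-\eps q$ on $\overline B_1$ exceeds
$1-\eps/8$. At a maximum point $x$ we have $q(x)<\frac18$ and $v(x)>1-\eps/8$.
If $x\notin\Omega$, then $\gamma\cdot D(\eps q)(x)\ge\eps/8$. So in all cases
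$M^+v(x)\ge-\eps/10$. On the other hand,
\[
v(y)-v(x)\le
\begin{cases}
\eps(q(y)-q(x))-\frac12\mathbf 1_{\{v\le0\}}(y)&\text{if }|y|<1,\\
2\big((|y|/\rho)^\alpha-1\big)+\eps&\text{if }|y|\ge1.
\end{cases}
\]
Therefore
\[
M^+v(x)\le C\eps-c+C\int_{|y|\ge1}\big((|y|/\rho)^\alpha-1\big)|y|^{-N-2s}dy,
\]
which is a contradiction for $\eps$ and $\alpha$ small.
\end{proof}

After a cut-off, Lemma~\ref{F0} shows that solutions satisfy the hypothesis of
Lemma~\ref{holder} up to a factor $C\cN$. Hence $(P_{\alpha_0})$ holds.

\subsection{The test-function}

The test-function is the product of a function of $x-y$ and of a barrier for
the Dirichlet problem. We begin with the barrier.

\begin{lemma}\label{cone}
There is $\beta\in(0,s)$ such that, for every $\tau\in(0,1)$, there is a
continuous function $\Phi$ on $\R^N$, smooth near
$\Gamma=\{x_N\ge-L|x'|\}$, with
\[
(\tau+|x|)^\beta\le\Phi(x)\le C(\tau+|x|)^\beta\ \text{ in }\R^N,\qquad
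M^+\Phi\le-1\ \text{ in }\Gamma\cap B_1.
\]
\end{lemma}

\begin{proof}
Let $\rho=(1+|x|^2)^{1/2}$ and $h=\rho^\beta$. For $|z|\le\rho/2$ we have
$\Delta_zh(x)\le C\beta\rho^{\beta-2}|z|^2$. For all $z$ we have
$\Delta_zh(x)\le2\beta\rho^\beta(1+|z|/\rho)^s\log(1+|z|/\rho)$. Hence
$M^+h\le C\beta\rho^{\beta-2s}$, with $C$ independent of $\beta$.

Let $\zeta:\R^N\to[0,1]$ be continuous, equal to $0$ where
$x_N\ge-L|x'|-1$ and to $1$ where $x_N\le-L|x'|-2$. On the ball of center
$-4\rho e_N$ and radius $\rho/(1+L)$ we have $\zeta=1$ and $h\ge\rho^\beta$.
Thus $M^-(\zeta h)(x)\ge c\rho^{\beta-2s}$ for $x\in\Gamma$. For $\beta$ small,
$\Phi_1=(2-\zeta)h$ therefore satisfies $M^+\Phi_1\le-c\rho^{\beta-2s}$ in
$\Gamma$. Take $\Phi=C\tau^\beta\Phi_1(\cdot/\tau)$.
\end{proof}

The following lemma is the key step. It shows that the oscillation of $u$ in
the direction $\gamma(0)$ gains the exponent $\beta$.

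\begin{lemma}\label{slide}
Let $\theta,\tau\in(0,1)$. There is $\delta=\delta(\tau)>0$ such that the
following holds in a normalized problem. Let $u$ be a solution in $B_1$ with
$|u|\le1$ and $[u]_{C^\theta}\le1$ in $\R^N$. Assume that $[f]\le1$ and
$|\gamma+e_N|+|g|\le\delta$ in $B_1$. Then
\[
|u(x)-u(y)|\le C\tau^{\theta+\beta}
\quad\text{for }x,y\in B_\tau\text{ with }x'=y',
\]
where $C$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
For $h_N\ge0$ we define
\[
\omega(h)=\tau^\theta\Big(1+\frac{h_N}\tau\Big)^2+m|h'|^2,\qquad
m=(1+L)^2\,\tau^{-2-\beta-2\beta/\theta}.
\]
Note that $\omega(h)\ge\tau^\theta+\tau^{\theta-2}|h|^2\ge|h|^\theta$. With
$\Phi$ from Lemma~\ref{cone}, we claim that
\begin{equation}\label{claim}
\Psi(x,y):=u(x)-u(y)-32\,\omega(x-y)\,\Phi(x)\le0
\quad\text{whenever }x_N\ge y_N.
\end{equation}
The same argument will apply to $-u$, because it uses only
Definition~\ref{def} and \eqref{ell}. The lemma follows, since
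$\omega\Phi\le C\tau^{\theta+\beta}$ at the points in question.

Suppose that \eqref{claim} fails. As $u$ is bounded and $\omega\Phi\to\infty$
at infinity, $\Psi$ has a positive maximum on $\{x_N\ge y_N\}$ at some point
$(x,y)$. Put $h=x-y$. Then
\begin{equation}\label{pos}
32\,\omega(h)(\tau+|x|)^\beta<\min(2,|h|^\theta).
\end{equation}

\emph{Position of the points.} From \eqref{pos} and $\omega\ge|h|^\theta$ we
get $|x|<\frac14$. From $\omega\ge\tau^{\theta-2}|h|^2$ and $\theta+\beta<2$ we
get $|h|<\frac14$. So $x,y\in B_{1/2}$. From $\omega\ge\tau^\theta$ we get
$|h|>\tau^{1+\beta/\theta}$. Finally $m|h'|^2\tau^\beta<1$, so that
$|h'|<|h|/(1+L)$ by the choice of $m$. Consequently
\begin{equation}\label{up}
h_N>L|h'|.
\end{equation}
In particular the constraint $x_N\ge y_N$ is not active.

\emph{The equation holds at both points.} The function
$\phi=-32\,\Phi(x)\,\omega(x-\cdot)$ touches $u$ from below at $y$, and
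$D\phi(y)=32\,\Phi(x)D\omega(h)$. We have
$\partial_N\omega(h)\ge2\tau^{\theta-1}\ge2$ and $|D\omega(h)|\le C(\tau)$.
Choose $\delta<\min(\tau^\beta,1/C(\tau))$. Then
$\gamma(y)\cdot D\omega(h)\le-1$, and
\[
\gamma(y)\cdot D\phi(y)\le-32\,\Phi(x)\le-\tau^\beta<g(y).
\]
By Definition~\ref{def}, $y\in\omegb$ and $F[u](y)\ge0$. Now \eqref{up} implies
$x\in\Omega\subset\Gamma$ near the origin. The function
$32\,\omega(\cdot-y)\Phi$ is smooth near $x$ and touches $u$ from above there,
so $F[u](x)\le0$.

\emph{Conclusion.} Translating $x$ and $y$ by the same vector preserves the
constraint. Hence $\Psi(x\pm z,y\pm z)\le\Psi(x,y)$, and
\[
\Delta_zu(x)-\Delta_zu(y)\le32\,\omega(h)\,\Delta_z\Phi(x)
\quad\text{for all }z.
\]
Since $u(x)>u(y)$, inequality \eqref{ell} gives the contradiction
\[
0\ge F[u](x)-F[u](y)\ge-32\,\omega(h)M^+\Phi(x)-|h|
\ge32|h|^\theta-|h|>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{reg1}}

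We prove that, for $\theta\in(0,1)$,
\begin{equation}\label{boot}
(P_\theta)\ \Longrightarrow\ (P_\mu)
\quad\text{for every }\mu<\min(\theta+\beta,\nu),\ \mu\ne1.
\end{equation}
Starting from $(P_{\alpha_0})$, finitely many applications of \eqref{boot} give
$(P_\mu)$ for some $\mu>1$, and Lemma~\ref{glue} gives the theorem.

Fix $\mu'\in(\mu,\min(\theta+\beta,\nu))$, on the same side of $1$ as $\mu$.
Let $\tau$ and then $\delta$ be small numbers, chosen below. Consider the
following conditions on a normalized problem and a solution in $B_1$:
\begin{equation}\label{H}
\|u\|_1\le1,\qquad [\gamma],\ \lambda_0,\ [f],\ [g],\ |g(0)|\le\delta,\qquad
g(0)=0\ \text{ if }\mu>1.
\end{equation}
Any solution can be brought to this form. We take $r$ small, subtract
$-g(0)x_N$ if $\mu>1$, and divide by $C\cN/\delta$.

Assume \eqref{H}. By $(P_\theta)$ and Lemma~\ref{glue},
$[u]_{C^\theta(B_\eta)}\le C$. We cut off $u$ inside $B_\eta$, rescale
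$B_{\eta/4}$ to $B_1$ and divide by a constant. Then Lemma~\ref{slide} applies
at each of the finitely many dyadic radii between $\tau$ and $1$, provided that
$\delta$ is small in terms of $\tau$. We obtain
\[
|u(x)-u(y)|\le C\rho^{\theta+\beta}\le C\rho^{\mu'}
\quad\text{for }x,y\in B_\rho,\ x'=y',\ \tau\le\rho\le1;
\]
for $\rho\ge\eta/8$ this is trivial. Lemma~\ref{transfer} provides an affine
function $\ell$ of $x'$, constant if $\mu<1$, with $|\ell(0)|+|D\ell|\le C$ and
$|u-\ell|\le C(|x|+\tau)^{\mu'}$ in $B_1$. As $\mu'<1+2s$, it follows that
$\|u-\ell\|_\tau\le C\tau^{\mu'}$. None of these constants depends on $\tau$ or
$\delta$.

The function $\tilde u=\tau^{-\mu}(u-\ell)(\tau\,\cdot)$ solves a normalized
problem. Since $\gamma(0)\cdot D\ell=0$, we have
$\tilde g(0)=\tau^{1-\mu}g(0)$, and moreover
\[
\|\tilde u\|_1\le C\tau^{\mu'-\mu},\qquad
[\tilde f]\le C\tau^{1+2s-\mu}\delta,\qquad
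[\tilde g]\le C\tau^{2-\mu}\delta.
\]
We fix $\tau$ so small that $\tilde u$ satisfies \eqref{H} again, and then we
fix $\delta$. Iterating, we find affine functions $\ell_k$ of $x'$ with
\[
\sup_{B_{\tau^k}}|u-\ell_k|\le\tau^{k\mu},\qquad
|\ell_{k+1}-\ell_k|\le C\tau^{k\mu}(1+\tau^{-k}|x|),
\]
which are constant if $\mu<1$. As in Lemma~\ref{transfer}, their limit $\ell$
satisfies $|u-\ell|\le C|x|^\mu$, and $\gamma(0)\cdot D\ell=0$. This is
$(P_\mu)$. \qed

\section{Stable operators in convex or smooth domains}\label{stable}

To reach the optimal exponent we add two assumptions.
\begin{itemize}
\item[(A3)] The kernels $K_{ab}$ are homogeneous of degree $-N-2s$.
\item[(BC2)] Every point of $\domeg$ lies on the boundary of a ball of radius
$r_0$ which is disjoint from $\Omega$.
\end{itemize}
We denote by $M^\pm_*$ the extremal operators of the kernels satisfying (A1)
and (A3).

\begin{theorem}[Regularity II]\label{reg2}
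Assume (A1)--(A3), (BC1) and (BC2). Let $u$ be a solution of
\eqref{E}--\eqref{BC} in $B_r(x_0)$, with $x_0\in\domeg$ and $r$ small.

\noindent(a) In $\Omega\cap B_{\eta r}(x_0)$ we have
$r\,|\gamma\cdot Du-g|\le C\cN\,(d/r)^s$.

\noindent(b) The estimates of Theorem~\ref{reg1} hold for every
$\mu\in(1,1+s]$ with $\mu<\nu$.

\noindent(c) For Bellman equations they hold for some $\mu>2s$, and $F[u]=0$
pointwise on $\omegb\cap B_{\eta r}(x_0)$. For linear equations they hold with
$\mu=1+s$.
\end{theorem}

\begin{theorem}[Regularity III]\label{reg3}
Assume in addition that $\Omega$ is $C^{1,1}$. There is $\alpha>0$, depending
only on $N,s,\lambda,\Lambda,L$, such that
\[
\Big\|\frac{\gamma\cdot Du-g}{d^s}
\Big\|_{C^\alpha(\omegb\cap B_{\eta r/4}(x_0))}\le C(r)\,\cN.
\]
\end{theorem}

\begin{remark}
The exponents $s$ and $1+s$ cannot be improved. Let $\Omega=B_1$ and
$u=(1-|x|^2)_+^{1+s}$. Then $(-\Delta)^su$ is a polynomial in $B_1$ \cite{Dy},
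and \eqref{BC} holds with $g=0$ for every field $\gamma$. If $\gamma$ is
oblique, $\gamma\cdot Du/d^s$ has a nonzero limit at each boundary point.
\end{remark}

\begin{remark}
Assumption (A3) cannot be dropped from Theorem~\ref{reg2}(a). The reason is the
one found in \cite{RS1} for the Dirichlet problem. Let $s>\frac12$, $2s<p<2$
and $u=(x_N)_+^p$. By scaling, for $x_N>0$,
\[
\sup_K\int_{\R^N}\big(\Delta_zu(x)-\Delta_zu(0)\big)K(z)\,dz=m(p)\,x_N^{p-2s},
\]
where $K$ ranges over the kernels satisfying (A1). The function $m$ is
continuous and tends to $-\infty$ as $p\downarrow2s$. For $p=1+s$ the integral
vanishes when $K$ is homogeneous, so $m(1+s)>0$ if $\Lambda/\lambda$ is large.
Hence $m(p)=0$ for some $p<1+s$. After a cut-off, $-u$ solves near the origin a
Bellman equation in $\{x_N>0\}$ with Lipschitz data, with $\gamma=-e_N$ and
$g=0$. But $|\gamma\cdot Du|=p\,d^{p-1}$.
\end{remark}

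\subsection{A barrier}

We recall from \cite[Section 2]{RS1} that, for a unit vector $e$ and
$x\cdot e>0$,
\begin{equation}\label{1d}
M^\pm_*(x\cdot e)_+^s=0,\qquad
M^-_*(x\cdot e)_+^p\ge c\,(x\cdot e)^{p-2s}\quad\text{if }s<p<2s.
\end{equation}
Put $s'=\min(1,3s/2)$, so that $s<s'<2s$. The barrier below is a variant of
those in \cite{RS1}.

\begin{lemma}\label{ball}
Let $B$ be a ball of radius $1$ with $0\in\partial B$, and let $D$ be an open
set disjoint from $B$. Let $|v|\le1$ in $\R^N$, with
$v|_{\overline D\cap B_1}$ continuous and $M^+_*v\ge-1$ in $D\cap B_1$. Suppose
that, for some $\eps\ge0$, we have $v\le\eps+|x|$ on $\partial D\cap B_1$ and
a.e.\ in $B_1\setminus\overline D$. Then $v\le\eps+C|x|^s$ in $D\cap B_1$.
\end{lemma}

\begin{proof}
Let $t(x)=\dist(x,B)$. At a point $x$ with $0<t\le\frac12$, put $e=Dt(x)$. Then
\[
0\le t(x+z)-(t+z\cdot e)_+\le C\min(|z|,|z|^2).
\]
By \eqref{1d}, the lower bound gives $M^-_*(t^{s'})\ge c\,t^{s'-2s}$. By the
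upper bound, $t(x+z)^s-(t+z\cdot e)_+^s$ is at most $Ct^{s-1}|z|^2$ for
$|z|\le t/2$, at most $C|z|^{2s}$ for $|z|\le1$, and at most $C|z|^s$
otherwise. So $M^+_*(t^s)\le C(1+|\log t|)$. Also
$M_*^+(|x|^{s'})\le C|x|^{s'-2s}\le Ct^{s'-2s}$. Truncating $t^{s'}$ at height
$1$ changes the operators by a bounded amount. Hence, for $A$ large and $t_0$
small,
\[
\Phi=A\big(2t^s-\min(t,1)^{s'}\big)+|x|^{s'}
\]
satisfies $M^+_*\Phi\le-1$ in $B_{t_0}\setminus\overline B$. Moreover
$\Phi\ge|x|^{s'}$ in $\R^N$ and $\Phi\le C|x|^s$ in $B_1$.

Let $C_0=2t_0^{-s'}$. Then $v\le\eps+C_0\Phi$ on the boundary of
$D\cap B_{t_0}$ and a.e.\ outside this set. If $v-\eps-C_0\Phi$ had a positive
maximum inside, we would have $M^+_*v\le C_0M^+_*\Phi<-1$ there. So
$v\le\eps+C_0\Phi$ in $D\cap B_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{reg2}}

Normalize, and assume $\cN=1$. By Theorem~\ref{reg1}, after a cut-off and a
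rescaling by a fixed factor, $u$ is a solution in $B_1$ whose Lipschitz norm in
$\R^N$ and whose $C^{1,\alpha}$ norm in $\omegb\cap B_1$ are at most $C$. We
set
\[
w=\gamma\cdot Du-g,\qquad w_0=\gamma(0)\cdot Du-g(0).
\]
Both functions are defined a.e., and are continuous on $\omegb\cap B_1$. The
function $w$ vanishes a.e.\ in $B_1\setminus\omegb$ and, by
Theorem~\ref{reg1}, on $\domeg\cap B_1$. Moreover
\begin{equation}\label{ww0}
|w-w_0|\le C|x|\quad\text{in }B_1.
\end{equation}

We work with $w_0$ because it is a derivative in a fixed direction. The
difference quotients of $u$ in the direction $\gamma(0)$ are bounded, and they
converge a.e.\ in $\R^N$ and locally uniformly in $\Omega\cap B_1$. Under (A3),
\eqref{diff} holds with $M^\pm_*$. The stability of viscosity inequalities
gives
\begin{equation}\label{w0}
M^+_*w_0\ge-C,\qquad M^-_*w_0\le C\quad\text{in }\Omega\cap B_1.
\end{equation}
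By \eqref{ww0}, \eqref{w0} and (BC2), Lemma~\ref{ball} applies to $\pm w_0/C$
with $D=\Omega$ and $\eps=0$. Therefore
\begin{equation}\label{decay}
|w_0|\le C|x|^s\quad\text{in }\omegb\cap B_1\text{ and a.e.\ in }B_1.
\end{equation}

To prove (a) at a point $x$, we use \eqref{ww0} and \eqref{decay} at a boundary
point nearest to $x$. When $d(x)$ is comparable to $r$, the Lipschitz bound is
enough.

For (b), put $\tilde u=u+g(0)x_N$. Then $\partial_N\tilde u=-w_0$, and
\eqref{decay} gives $|\tilde u(x)-\tilde u(y)|\le C\rho^{1+s}$ for
$x,y\in B_\rho$ with $x'=y'$ and all $\rho\le1$. Lemma~\ref{transfer} with
$\tau=0$ yields $(P_\mu)$ for $1<\mu\le1+s$, $\mu<\nu$. We conclude by
Lemma~\ref{glue}.

Finally, (c) follows from (b), Proposition~\ref{interior} and
Lemma~\ref{glue}(c), because $1+s>2s$. \qed

\subsection{Proof of Theorem~\ref{reg3}}

We keep the notation of the previous proof. After one more rescaling by a fixed
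factor, $|w|\le Cd^s$ in $\Omega\cap B_1$. Let $n$ be the inner unit normal at
$0$, and set
\[
U(x)=(x\cdot n)_+^s,\qquad
\langle v\rangle=\|v\|_{L^\infty(B_1)}+\int_{|x|>1}|v|\,|x|^{-N-2s}dx.
\]
We use the following result of Ros-Oton and Serra
\cite[Proposition 1.1]{RS1}. There is $\bar\alpha\in(0,s)$ such that, if $v$ is
bounded, continuous in $B_1$, zero in $B_1\cap\{x\cdot n\le0\}$, and satisfies
$M^+_*v\ge-C_0$ and $M^-_*v\le C_0$ in $B_1\cap\{x\cdot n>0\}$, then
\[
\|v/U\|_{C^{\bar\alpha}(B_{1/2}\cap\{x\cdot n>0\})}
\le C(C_0+\|v\|_{L^\infty(\R^N)}).
\]
Fix $\alpha<\min(\bar\alpha,s'-s)$, smaller than the interior H\"older
exponents of \cite[Theorem 12.1]{CS1} and than that of $Du$ in
Theorem~\ref{reg1}.

\smallskip
\emph{Step 1.} There are $\tau,\delta\in(0,1)$ and $C_1$ with the following
property. Let $H=\{x\cdot n>t\}$ with $0\le t\le\delta$. Let $v$ be continuous
on $\overline H\cap B_1$, with $\langle v\rangle\le1$, $M^+_*v\ge-1$ and
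$M^-_*v\le1$ in $H\cap B_1$, and $|v|\le\delta$ on $\partial H\cap B_1$ and
a.e.\ in $B_1\setminus H$. Then
\begin{equation}\label{flat}
\big\langle(v-qU)(\tau\,\cdot)\big\rangle\le\tau^{s+\alpha}
\quad\text{for some }|q|\le C_1.
\end{equation}

Indeed, let $v_j$ be such functions with $\delta_j\to0$. Truncating $v_j$
outside $B_1$ changes the inequalities in $B_{7/8}$ by a bounded amount.
Lemma~\ref{ball}, applied at points of $\partial H$, gives
$|v_j|\le\delta_j+CU$ in $B_{1/2}$. With the interior H\"older estimate, this
shows that a subsequence converges in $L^\infty(B_{1/2})$ to a continuous
function $v$ which vanishes for $x\cdot n\le0$. Extended by zero, $v$ satisfies
$M^+_*v\ge-C$ and $M^-_*v\le C$ in $B_{1/4}\cap\{x\cdot n>0\}$. By the result
quoted above, $|v-qU|\le C|x|^{s+\bar\alpha}$ in $B_{1/2}$ for some
$|q|\le C_1$. As $\bar\alpha<s$,
\[
\limsup_j\big\langle(v_j-qU)(\tau\,\cdot)\big\rangle
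\le C\tau^{s+\bar\alpha}+C\tau^{2s}\le C_2\tau^{s+\bar\alpha}.
\]
The constants $C_1$ and $C_2$ do not depend on the sequence. We fix $\tau$ with
$C_2\tau^{\bar\alpha}<\tau^\alpha$. Then \eqref{flat} holds for $\delta$ small,
by contradiction.

\smallskip
\emph{Step 2.} Let $\delta_1\in(0,\delta]$. If $r$ is small, the part of
$\domeg$ in $B_2$ lies in $\{|x\cdot n|\le\delta_1|x|^2\}$. At a point
$x\in\omegb\cap B_\rho$ with $x\cdot n\le\delta_1\rho^2$, we then have
$d(x)\le C\rho^2$. So \eqref{ww0} and the bound on $w$ give
\[
|w_0|\le C\rho^{2s}+C\rho\le C\rho^{s'}
\quad\text{in }B_\rho\cap\{x\cdot n\le\delta_1\rho^2\}.
\]
Let $M$ be large and $q_0=0$. We apply Step 1 successively, with
$t=\delta_1\tau^k$, to
\[
v_k=\tau^{-k(s+\alpha)}\big(w_0/M-q_kU\big)(\tau^k\cdot).
\]
Each application defines $q_{k+1}$, with $|q_{k+1}-q_k|\le C_1\tau^{k\alpha}$
and $\langle v_{k+1}\rangle\le1$. Let us check the hypotheses. The inequalities
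in $H\cap B_1$ follow from \eqref{1d} and \eqref{w0}. In $B_1\setminus H$,
\[
|v_k|\le\frac CM\,\tau^{k(s'-s-\alpha)}
+\frac{C_1\delta_1^s}{1-\tau^\alpha}\,\tau^{k(s-\alpha)}\le\delta,
\]
if $\delta_1$ is small and $M$ is large. Letting $k\to\infty$, we find
$|q|\le C$ such that
\begin{equation}\label{expand}
|w_0-qU|\le C|x|^{s+\alpha}\quad\text{a.e.\ in }\R^N.
\end{equation}

\smallskip
\emph{Step 3.} Let $x\in\Omega$ be near $\domeg$. We take its nearest boundary
point as origin, so that $x=\rho n$ with $\rho=d(x)$. Put $B=B_{\rho/2}(x)$. By
\eqref{w0}, \eqref{expand} and the interior H\"older estimate,
\[
\|w_0-qU\|_{L^\infty(B)}+\rho^\alpha[w_0-qU]_{C^\alpha(B)}\le C\rho^{s+\alpha}.
\]
The function $w-w_0=(\gamma-\gamma(0))\cdot Du-(g-g(0))$ satisfies the same
bound, because $Du\in C^\alpha$ and $s+\alpha\le1$. Since $|Dd-n|\le C\rho$ in
$B$, the quotient $U/d^s$ has Lipschitz norm at most $C$ there. Hence
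$\|w/d^s\|_{C^\alpha(B)}\le C$, uniformly in $x$. Away from the boundary this
bound follows from Theorem~\ref{reg1}. Joining two points by a chain of such
balls, with geometrically varying radii, we obtain the theorem. \qed

\section{Penalization of the domain and classical solutions}\label{pen}

Well-posedness of the oblique problem is proved in \cite{BGJ} for $C^2$
domains. For uniformly elliptic equations, our estimates replace the comparison
principle used there, and Lipschitz domains can be allowed. As in \cite{BGJ} we
assume that all trajectories return to the domain, and we take the simplest of
the conditions at infinity considered there.
\begin{itemize}
\item[(BC3)] $T_y<\infty$ for every $y\notin\omegb$, and $g$ has compact
support.
\end{itemize}
With $\tilde d=\min(\dist(\cdot,\Omega),1)$ and $\kappa>0$, the penalized
equation of \cite{LS,BGJ} is
\begin{equation}\label{Ek}
F[u_\kappa]+\frac1\kappa\,\tilde d\,(\gamma\cdot Du_\kappa-g)=0
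\quad\text{in }\R^N.
\end{equation}

\begin{theorem}\label{exist}
Assume (A1), (A2), (BC1), (BC3) and $\lambda_0>0$. Then \eqref{E}--\eqref{BC}
has a unique bounded continuous viscosity solution $u$, and $u_\kappa\to u$
locally uniformly as $\kappa\to0$. Moreover $u\in C^{1,\alpha}(\omegb)$ for
some $\alpha>0$, and $\gamma\cdot Du=g$ on $\domeg$.

If $s\le\frac12$, or if the equation is of Bellman type and (A3) and (BC2)
hold, then $u$ is a classical solution: $u\in C^\mu(\omegb)$ for some
$\mu>\max(1,2s)$, and $F[u]=0$ at every point of $\omegb$.
\end{theorem}

We need the following variant of a construction in \cite[Section 5.2]{BGJ}. It
is proved after the theorem.

\begin{lemma}\label{theta}
There is a smooth function $\Theta\ge0$, constant outside a compact set, such
that $\gamma\cdot D\Theta\ge0$ in $\Omega^c$ and $\gamma\cdot D\Theta\ge1$ on
$E=\domeg\cup(\supp g\setminus\Omega)$.
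\end{lemma}

\begin{proof}[Proof of Theorem~\ref{exist}]
The regularity statements follow from Proposition~\ref{interior} and
Theorems~\ref{reg1} and~\ref{reg2}.

\emph{Uniqueness.} Let $u$ and $v$ be two solutions. By Lemma~\ref{flow},
$u-v$ is constant along the trajectories in $\Omega^c$, while $\Theta$
decreases along them. So, for $\eps>0$, the function $u-v-\eps\Theta$ attains
its maximum over $\R^N$ at a point $x\in\omegb$. At points of $\domeg$ it is
differentiable by Theorem~\ref{reg1}, and its derivative along $\gamma$ is at
most $-\eps$. Hence $x\in\Omega$. As in \eqref{diff},
$M^+(u-v)\ge\lambda_0(u-v)$ in $\Omega$. Therefore
$\lambda_0(u-v)(x)\le\eps M^+\Theta(x)\le C\eps$. Letting $\eps\to0$ gives
$u\le v$, and we may exchange $u$ and $v$.

\emph{Existence.} Equation \eqref{Ek} has bounded Lipschitz coefficients and
$\lambda_0>0$, so bounded sub- and supersolutions can be compared
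\cite{JK,BI}. If $C_2\ge\sup|g|$ and $C_1$ is large, $C_1+C_2\Theta$ is a
supersolution for every $\kappa$ and its opposite is a subsolution. Perron's
method gives continuous solutions $u_\kappa$, bounded uniformly in $\kappa$.

Let $\phi$ touch $u_\kappa$ from above at $x$. Then either
$F[u_\kappa](x)\le0$, or $x\notin\omegb$ and $\gamma\cdot D\phi\le g$ at $x$.
The symmetric alternative holds from below. So Lemma~\ref{holder} applies at
every boundary point, uniformly in $\kappa$. With the interior estimates, this
shows that the family $(u_\kappa)$, as functions on $\R^N$, is equicontinuous
at each point of $\omegb$. Along a subsequence, the half-relaxed limits
$\overline u$ and $\underline u$ thus coincide on $\omegb$.

Multiplying \eqref{Ek} by $\kappa$, we see that $\overline u$ and
$\underline u$ are a sub- and a supersolution of \eqref{BC} outside $\omegb$.
By Lemma~\ref{flow} and (BC3), they coincide in $\R^N$. The subsequence
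therefore converges locally uniformly to a continuous function. The two
alternatives above pass to the limit, so this function is a solution. By
uniqueness, the whole family converges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{theta}]
The trajectories cross $\domeg$ transversally, as seen in the proof of
Lemma~\ref{glue}. Hence $y\mapsto T_y$ is locally Lipschitz continuous in
$\Omega^c$. We extend it to $\Omega$ as a Lipschitz function which, near
$\domeg$, is the negative time at which the trajectory crossed the boundary.
Then $\gamma\cdot DT=1$ a.e.\ in a neighborhood of $\Omega^c$, and $T\to\infty$
at infinity because $\gamma$ is bounded.

Let $m=\max_ET$. On the compact set $\{T\le m+4\}\setminus\Omega$, a
sufficiently fine mollification $\tilde T$ satisfies $|\tilde T-T|\le1$ and
$\gamma\cdot D\tilde T\ge\frac12$. Let $\chi\ge0$ be smooth and nondecreasing,
with $\chi'=2$ on $[-1,m+1]$ and $\chi'=0$ on $[m+2,\infty)$. We take
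$\Theta=\chi(\tilde T)$ on $\Omega\cup\{T<m+4\}$ and $\Theta=\chi(m+2)$
elsewhere.
\end{proof}

\end{document}
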